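\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\I}{\mathsf{1}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\Cov}{\operatorname{\mathsf{Cov}}}
\newcommand{\Wick}[1]{{:\!#1\!:}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

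\title{On the approximation of Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the convergence of subcritical Gaussian multiplicative chaoses with arbitrary covariance kernels. Shamov's approximation theorem asserts that uniform integrability suffices once the fields and their kernels converge. We show that it does not, and that the missing condition is tightness of the overlap of two points sampled from the chaos. We then remove both the uniform integrability and the convergence of the kernels in measure: a limit in law is the chaos with an explicit effective kernel if and only if the overlaps are tight.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The object of interest}

Consider Gaussian fields $X_n$ on a probability space $(\T,\mu)$, with covariance kernels $K_n$, and the random measures
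\begin{equation}\label{eq:formal}
M_n(dt)=\exp\Big[X_n(t)-\tfrac12K_n(t,t)\Big]\mu(dt).
\end{equation}
We allow generalized fields, for which \eqref{eq:formal} stands for the subcritical Gaussian multiplicative chaos (GMC) with expectation $\mu$. No topology on $\T$ and no particular form of $K_n$ is assumed. We study two problems.

\begin{problem}\label{prob:1}
Find necessary and sufficient conditions for $M_n$ to converge to the GMC over a given field.
\end{problem}

\begin{problem}\label{prob:2}
Identify the limit when the kernels oscillate or when part of the expected mass is lost.
\end{problem}

\subsection{Earlier work}

\subsubsection{Martingales, mollifiers and comparison}

Kahane \cite{Kah} treated approximations with independent increments. Mollifications of logarithmic fields are treated in \cite{RV,Ber}, and at criticality in \cite{Lac}. Junnila and Saksman \cite{JS} transfer convergence from one approximation to another. They require the difference of the kernels to be bounded and to vanish uniformly away from the diagonal, and the known limit to have no atoms. This last assumption is a forerunner of our overlap condition.

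\subsubsection{Arbitrary kernels}

The general statement in use is Shamov's approximation theorem \cite[Theorem 25]{Sha}. It asserts that $M_n$ converges to the GMC over the limiting field whenever the fields converge, the kernels converge in measure to the kernel of that field, and the total masses are uniformly integrable.

In this generality the assertion is false (Theorem \ref{thm:counter}). Our example is the directed polymer on the diamond lattice in its critical window. Clark \cite{Cla} studied this model and showed that its limit is not a subcritical GMC; see \cite{CSZ,CT} for the related stochastic heat flow. We have not seen it observed that such models satisfy the hypotheses of \cite[Theorem 25]{Sha}. The application to logarithmic kernels in \cite{Sha} remains valid (Corollary \ref{cor:strict}).

\subsection{Approximation}

Call $K_n(t,s)$ the \emph{overlap} of $t$ and $s$. What matters is its size when both points are drawn from $M_n$.

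\begin{defn}
The sequence $(M_n)$ has \emph{tight overlaps} if for every $\eps>0$
\begin{equation}\label{eq:O}
\lim_{L\to\infty}\limsup_{n\to\infty}\P\big\{(M_n\otimes M_n)[K_n>L]>\eps\big\}=0.\tag{O}
\end{equation}
\end{defn}

Theorem \ref{thm:approx} solves Problem \ref{prob:1}: Shamov's three hypotheses together with \eqref{eq:O} are necessary and sufficient. If uniform integrability is omitted, then \eqref{eq:O} is equivalent to relative compactness in probability, and each limit is the expected GMC times a deterministic density.

\subsection{The effective kernel}

After passing to a subsequence and relabeling the points, any sequence of kernels converges in the sense of graph limits \cite{LS,ADW}. The limit assigns to each pair $(t,s)$ a probability measure $\kappa(t,s;dx)$, which records the oscillations of the overlap. Theorem \ref{thm:limit} addresses Problem \ref{prob:2} with no further hypothesis. Every limit in law of $M_n$ has a conditional expectation that is a subcritical GMC with kernel
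\begin{equation}\label{eq:Kbar}
\bar K(t,s):=\log\int e^x\,\kappa(t,s;dx),
\end{equation}
and the limit equals this GMC iff \eqref{eq:O} holds. The positive definiteness of $\bar K$ is part of the conclusion. The Gaussian field with this kernel is built from polynomials of all degrees in the original fields. A familiar special case is the lognormal limit of the Sherrington--Kirkpatrick partition function \cite{ALR}, where cycle counts play the role of these polynomials.

We always use the normalization $\E M_n=\mu$. Critical normalizations, in which the expectations diverge, are not treated.

\subsection{Organization of the paper}

\begin{itemize}
\item Section \ref{sec:setup} collects the definitions and the facts that we take from \cite{Sha}.
\item Section \ref{sec:results} contains the statements and two applications.
\item Section \ref{sec:counter} constructs the counterexample, and Section \ref{sec:auto} proves sufficient conditions for \eqref{eq:O}.
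\item Section \ref{sec:limit} proves Theorem \ref{thm:limit}, and Section \ref{sec:approx} deduces Theorem \ref{thm:approx}.
\item The Appendix states two classical Gaussian inequalities.
\end{itemize}

\subsection{Notation and standard assumptions}

The probability space $(\T,\mu)$ is standard, $H=\ell^2$, and $X\in\RR^\NN$ is a standard Gaussian under $\P$. For a measure $M$ we write $M[f]=\int f\,dM$ and $|M|=M[\T]$. Under $\PP:=\P\otimes\mu$, with expectation $\EE$, the letter $t$ denotes a random point of $\T$ independent of $X$.

We put $X^\rho:=\rho X+\sqrt{1-\rho^2}X'$, where $X'$ is an independent copy of $X$. The projection onto the $k$-th Wiener chaos is $\Pi_k$, and $T_\rho F:=\E[F(X^\rho)\mid X]=\sum_k\rho^k\Pi_kF$. For Wick calculus and the equivalence of $L^p$ norms on a fixed chaos see \cite{Jan}. The projection of $H$ onto the first $k$ coordinates is $P_k$.

Convergence $M_n\to M$ in law, or in probability, means the corresponding convergence of $M_n[f]$ for every bounded measurable $f$. A sequence with $\E M_n\le\mu$ has a subsequence converging in law, and the limit satisfies $\E M\le\mu$. To see this, identify $\T$ with a compact metric space and approximate $f$ in $L^1(\mu)$ by continuous functions.

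\section{The setup}\label{sec:setup}

\subsection{Randomized shifts}

Following \cite{Sha}, we represent a Gaussian field by a continuous linear map $Y:H\to L^0(\mu)$, written $\xi\mapsto\ip{Y,\xi}$. We identify $Y(t)$ with its sequence of coordinates $Y^i(t)$; formally the field is $\ip{X,Y(t)}$. A \emph{subcritical GMC} over $(X,Y)$ is an $X$-measurable random measure, with $\sigma$-finite expectation $\ll\mu$, such that $M(X+\xi)=e^{\ip{Y,\xi}}M(X)$ a.s.\ for each $\xi\in H$. The map $Y$ is a \emph{randomized shift} if the $\PP$-law of $X+Y(t)$ is absolutely continuous with respect to the law of $X$.

We use the following results of \cite{Sha}. None of them depends on the approximation theorem or on the faulty lemma discussed in Section \ref{sub:counter}.

\begin{itemize}
\item[(F1)] (Theorem 17, Corollary 18.) A GMC $M_Y$ with expectation $\mu$ exists iff $Y$ is a randomized shift. It is unique, and is the only $X$-measurable random measure such that
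\[
\E\int F(X,t)\,M_Y(dt)=\EE F(X+Y(t),t)\qquad\text{for all }F\ge0.
\]
\item[(F2)] (Corollary 20 and its proof.) For a randomized shift $Y$ there is a finite $\mu'\sim\mu$ such that $Y$ is bounded into $L^2(\mu')$ and the kernel $K_Y:=\sum_iY^i\otimes Y^i$ converges in $L^2(\mu'\otimes\mu')$.
\item[(F3)] (Lemma 34.) For randomized shifts $Y,Y'$, we have $\PP$-a.s.
\[
M_Y(X+Y'(t),ds)=e^{\ip{Y'(t),Y(s)}}M_Y(X,ds).
\]
Moreover $\E[M_Y\otimes M_Y]=e^{K_Y}\mu\otimes\mu$.
\item[(F4)] (Lemma 35.) Let $Y_n,Y$ be randomized shifts such that $\ip{Y_n,\xi}\to\ip{Y,\xi}$ in measure for all $\xi$ and $\{|M_{Y_n}|\}$ is uniformly integrable. Then $F(X+Y_n(t))\to F(X+Y(t))$ in $\PP$-probability for every measurable $F$.
\item[(F5)] (Lemma 29 for scalars; the proof is the same.) If $Y$ is a randomized shift and $D$ is a diagonal contraction of $H$, then
\[
M_{DY}=\E\big[M_Y(DX+\sqrt{1-D^2}X')\mid X\big].
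\]
\end{itemize}

Two randomized shifts with the same kernel differ by a partial isometry of $H$. So the law of a subcritical GMC is determined by its kernel and its expectation.

By (F1), $M_Y[w]$ is the density of the law of $X+Y(t)$ under $\P\otimes w\mu$. Thus if $\{M_{Y_n}[w_n]\}$ is uniformly integrable, functions of $X$ \emph{alone} that are small in probability remain so after the shift by $Y_n(t)$, uniformly in $n$.

\subsection{Overlaps}

From now on $Y_n$ are randomized shifts, $M_n:=M_{Y_n}$ and $K_n:=K_{Y_n}$. Put
\begin{align*}
\Sigma_n&:=|M_n|(X+Y_n(t))=\int e^{K_n(t,s)}M_n(ds),\\
R_{n,L}&:=\int_{\{K_n(t,\cdot)>L\}}e^{K_n(t,s)}M_n(ds).
\end{align*}

\begin{lem}\label{lem:rooted}
Condition \eqref{eq:O} holds iff for all $A,\eps>0$
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\PP\{\Sigma_n\le A,\ R_{n,L}>\eps\}=0.
\]
Here $R_{n,L}$ may be replaced by $\Sigma_n-\int e^{K_n(t,s)\wedge L}M_n(ds)$.
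\end{lem}

\begin{proof}
Let $r(t):=M_n[K_n(t,\cdot)>L]$. By (F1) and (F3) the probability equals $\E\big[M_n[r>\eps];|M_n|\le A\big]$. Now use $\P\{|M_n|>A\}\le1/A$ and
\[
\eps M_n[r>\eps]\le(M_n\otimes M_n)[K_n>L]\le|M_n|\big(\eps+M_n[r>\eps]\big).
\]
The last quantity in the statement lies between $\frac12R_{n,L+1}$ and $R_{n,L}$.
\end{proof}

\subsection{Cut convergence}

The cut norm of a bounded kernel is
\[
\|D\|_\square:=\sup_{|a|,|b|\le1}\Big|\iint D(t,s)a(t)b(s)\mu(dt)\mu(ds)\Big|.
\]

\begin{defn}
Let $\kappa$ be a probability kernel from $\T\times\T$ to $[-\infty,\infty]$. We say that $K_n\to\kappa$ \emph{in the cut sense} if $\|\phi(K_n)-\int\phi\,d\kappa\|_\square\to0$ for every $\phi\in C[-\infty,\infty]$.
\end{defn}

Convergence $K_n\to K$ in measure implies cut convergence to $\delta_K$. For $\T=[0,1]$, every sequence of kernels has a subsequence that converges in the cut sense after composition with suitable measure preserving maps of $\T$ \cite[Theorem 1.3]{ADW}.

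\section{Main results}\label{sec:results}

\subsection{A counterexample}\label{sub:counter}

\begin{thm}\label{thm:counter}
Let $\mu$ be Lebesgue measure on $[0,1]$. There are step functions $Y_n:[0,1]\to H$ such that $\ip{Y_n,\xi}\to0$ in $L^2(\mu)$ for every $\xi\in H$, and
\[
(\mu\otimes\mu)[K_n\ne0]\to0,\qquad\E|M_n|^3\le\tfrac{11}7,\qquad\Var|M_n|=\tfrac17 .
\]
\end{thm}

The hypotheses of \cite[Theorem 25]{Sha} hold here with $Y=0$, but $|M_n|$ does not tend to $1$ in probability. The error is in the last step of the proof of \cite[Lemma 39]{Sha}. There, events $\mathcal E_t$ have uniformly small probability, and uniform integrability of the total masses is used to conclude that $\E\int\I_{\mathcal E_t}M_n(dt)$ is small. This is valid for a single event, but not for events that depend on $t$.

\subsection{Approximation}

Let $Y$ be a randomized shift. The hypotheses of \cite[Theorem 25]{Sha} are:
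\begin{itemize}
\item[(S)] $\ip{Y_n,\xi}\to\ip{Y,\xi}$ in measure for every $\xi\in H$;
\item[(K)] $K_n\to K_Y$ in measure;
\item[(U)] $\{|M_n|\}$ is uniformly integrable.
\end{itemize}

\begin{thm}\label{thm:approx}
\begin{enumerate}
\item[(i)] We have $M_n[f]\to M_Y[f]$ in $L^1$ for every $f\in L^1(\mu)$ if and only if {\rm(S), (K), (U)} and \eqref{eq:O} hold.
\item[(ii)] Assume only {\rm(S)} and {\rm(K)}. Then \eqref{eq:O} holds if and only if every subsequence of $(M_n)$ has a further subsequence that converges in probability. Every limit in probability is $gM_Y$ for a deterministic $g:\T\to[0,1]$.
\end{enumerate}
\end{thm}

Fractional densities do occur. If the field takes independent values of variance $2n\log2$ on $2^n$ equal intervals, then $g=\frac12$ \cite{BKL}.

\subsection{Limits in law}

\begin{thm}\label{thm:limit}
Let $K_n\to\kappa$ in the cut sense and $M_n\to M$ in law, and write $\E M=g\mu$. Then the function $\bar K$ of \eqref{eq:Kbar} is finite a.e.\ on $\{g>0\}^2$. One can couple $M$ with a standard Gaussian vector $Z$ so that $\bar M:=\E[M\mid Z]$ is a subcritical GMC over $Z$ with kernel $\bar K$ and expectation $g\mu$. Moreover,
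\[
M\text{ has the same law as }\bar M\quad\Longleftrightarrow\quad(M_n)\text{ has tight overlaps},
\]
and in this case $M=\bar M$.
\end{thm}

Note that $g=1$ iff (U) holds. Pulling the fields back to $[0,1]$ by measure preserving maps changes neither $|M_n|$ nor \eqref{eq:O}. So the compactness result quoted above gives a closure property.

\begin{cor}
If the overlaps are tight, every subsequential limit in law of $|M_n|$ is distributed as the total mass of a subcritical GMC.
\end{cor}

\subsection{Applications}

The overlap condition is often automatic.

\begin{prop}\label{prop:auto}
Under {\rm(U)}, the sequence $(M_{\gamma Y_n})$ has tight overlaps for every $\gamma\in(0,1)$. Without {\rm(U)}, there is a subsequence along which this holds for all but countably many $\gamma\in(0,1)$.
\end{prop}

Since (U) passes from $Y_n$ to $\gamma Y_n$ by (F5), we obtain the following.

\begin{cor}\label{cor:strict}
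Conditions {\rm(S), (K), (U)} imply $M_{\gamma Y_n}[f]\to M_{\gamma Y}[f]$ in $L^1$ for all $f\in L^1(\mu)$ and all $\gamma\in(0,1)$.
\end{cor}

Theorem \ref{thm:counter} shows that this range is optimal. Any application of \cite[Theorem 25]{Sha} whose hypotheses survive multiplying the fields by some $1+\delta$ is therefore valid. This includes \cite[Theorem 26]{Sha} on logarithmic kernels.

\begin{example}
Let $t_1,\dots,t_4$ be independent with law $\mu$. Suppose that the four overlaps $K_n(t_i,t_{i+1})$, $i\in\mathbb Z/4$, converge in law to independent variables with a common law $\kappa$. Since $\|D\|_\square^4\le\operatorname{tr}D^4$ for symmetric $D$, the kernels converge to the constant $\kappa$ in the cut sense. Under (U) and \eqref{eq:O}, Theorem \ref{thm:limit} shows that $\log|M_n|$ is asymptotically normal, with variance $v=\log\int e^x\kappa(dx)$ and mean $-v/2$.

In the Sherrington--Kirkpatrick model, $Y_n(\sigma)=\beta(2n)^{-1/2}(\sigma_i\sigma_j)_{i,j\le n}$ with $\sigma$ uniform in $\{\pm1\}^n$, and $\kappa$ is the law of $\beta^2\chi^2_1/2$. For every $\beta<1$ the masses are bounded in $L^2$, so Proposition \ref{prop:auto} gives \eqref{eq:O}. We recover the result of \cite{ALR}, with $v=-\frac12\log(1-\beta^2)$.
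\end{example}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

The diamond graph of order $0$ is one edge. The graph of order $j+1$ has two parallel branches, each made of two copies of the graph of order $j$ in series. Give the directed paths between its endpoints the uniform measure. Attach orthonormal vectors to the edges, and let $Y(t)$ be $\beta$ times the sum of the vectors along the path $t$. The kernel is $\beta^2$ times the number of shared edges.

The probability $p_j$ that two independent paths share an edge satisfies $p_0=1$ and $p_{j+1}=p_j-p_j^2/2$. Hence $p_j\to0$.

The total mass $V_{j+1}$ has the law of $\frac12(V^{(1)}_jV^{(2)}_j+V^{(3)}_jV^{(4)}_j)$, with independent copies of $V_j$. Write $\E V_j^2=1+v_j$ and $\E V_j^3=1+3v_j+c_j$. Expanding the square and the cube gives
\[
v_{j+1}=v_j+\tfrac12v_j^2,\qquad c_{j+1}=\tfrac12c_j+\tfrac32v_j^2+\tfrac32v_jc_j+\tfrac14c_j^2,
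\]
with $v_0=e^{\beta^2}-1$ and $c_0=3v_0^2+v_0^3$. Choose $\beta=\beta_n$ so that $v_n=\frac17$. Then $v_j\le\frac17$ for $j\le n$. By induction $0\le c_j\le v_j$, since $c_0\le v_0$ and $c_{j+1}\le v_j(\frac12+\frac{13}4v_j)\le v_j$. Thus $\E V_n^3\le\frac{11}7$.

Represent the paths of order $n$ by equal subintervals of $[0,1]$, and let $Y_n$ take values in mutually orthogonal subspaces $H_n\subset H$. As $K_n\ge0$, we have $\iint K_n^2\le2\iint(e^{K_n}-1)=\frac27$. So the operator $Y_n:H\to L^2(\mu)$ has norm at most $1$. Therefore $\|\ip{Y_n,\xi}\|_{L^2}$ is at most the norm of the projection of $\xi$ onto $H_n$, which tends to $0$. \qed

\section{Proof of Proposition \ref{prop:auto}}\label{sec:auto}

The next lemma finds a deterministic set on which the chaos is uniformly integrable at every smaller parameter. It will also be used in Section \ref{sec:limit}.

\begin{lem}\label{lem:amplify}
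For $A,\delta>0$ let $J_n:=\{t:\P\{\Sigma_n\le A\}\ge\delta\}$. Then
\[
\E\big[M_n[\T\setminus J_n];|M_n|\le A\big]\le\delta,
\]
and $\{M_{cY_n}[J_n]\}$ is uniformly integrable for each $c\in[0,1)$.
\end{lem}

\begin{proof}
By (F1) the expectation equals $\PP\{t\notin J_n,\Sigma_n\le A\}\le\delta$. For a Borel set $\mathcal E\subset\RR^\NN$ put $q(t):=\P\{X+cY_n(t)\in\mathcal E\}$. Theorem \ref{thm:borell} and (F1) give
\begin{align*}
\int_{J_n}(\delta q)^{1/(1-c)}d\mu&\le\PP\{\Sigma_n\le A,\ X^c+cY_n(t)\in\mathcal E\}\\
&=\E\big[|M_n|;\,|M_n|\le A,\ X^c\in\mathcal E\big]\le A\P\{X\in\mathcal E\}.
\end{align*}
By Jensen's inequality,
\[
\E\big[M_{cY_n}[J_n];X\in\mathcal E\big]=\int_{J_n}q\,d\mu\le\delta^{-1}\big(A\P\{X\in\mathcal E\}\big)^{1-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:auto}]
Write $M_n^\gamma,\Sigma_n^\gamma,R^\gamma_{n,L}$ for the objects associated to $\gamma Y_n$. For $\gamma<\gamma'\le1$, (F3) gives
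\begin{equation}\label{eq:gain}
R^\gamma_{n,L}\le e^{-(\gamma'/\gamma-1)L}\,|M_n^\gamma|(X+\gamma'Y_n(t)).
\end{equation}
If $\{M_n^{\gamma'}[J_n]\}$ is uniformly integrable for some sets $J_n$, the last factor is bounded in $\PP$-probability on $\{t\in J_n\}$. With $\gamma'=1$ and $J_n=\T$, Lemma \ref{lem:rooted} yields the first assertion.

By (F5), $\E[|M_n^\gamma|\wedge A]$ is nonincreasing in $\gamma$. By Helly's theorem, along a subsequence it converges for all $\gamma\in(0,1)$ and $A\in\NN$. Let
\[
u(\gamma):=\lim_{A\to\infty}\lim_{n\to\infty}\E\big[|M_n^\gamma|\wedge A\big].
\]
For $V\ge0$ of mean one, $\E[V\wedge A']-A'/A\le\E[V;V\le A]\le\E[V\wedge A]$. Hence the upper and lower limits in $n$ of $\E[|M_n^\gamma|;|M_n^\gamma|\le A]$ also tend to $u(\gamma)$ as $A\to\infty$.

Let $\gamma$ be a continuity point of the monotone function $u$, and let $\eps>0$. Choose $\gamma<\gamma'<\gamma''<1$ with $u(\gamma'')>u(\gamma)-\eps$. Apply Lemma \ref{lem:amplify} to $\gamma''Y_n$, with $\delta=\eps$ and $A$ large. We get sets $J_n$ with $\liminf\mu[J_n]\ge u(\gamma)-3\eps$ such that $M_n^{\gamma'}[J_n]$ and $M_n^\gamma[J_n]$ are uniformly integrable. Now
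\[
\PP\{t\notin J_n,\Sigma_n^\gamma\le A\}=\E\big[|M_n^\gamma|;|M_n^\gamma|\le A\big]-\mu[J_n]+\E\big[M_n^\gamma[J_n];|M_n^\gamma|>A\big]
\]
for every $A$. The left-hand side increases with $A$. Letting $A\to\infty$ on the right shows that its upper limit in $n$ is at most $3\eps$ for every $A$. On $J_n$ we use \eqref{eq:gain}, and Lemma \ref{lem:rooted} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

\subsection{Outline}

We first reweight $\mu$ so that the kernels have bounded moments of all orders. We then construct polynomials $Z_n$ in $X$ that are asymptotically Gaussian, and on which the shift by $Y_n(t)$ acts as a translation by a vector $\bar Y(t)$.

Loss of mass is described by the \emph{survival event} that the total mass stays moderate after the shift by $Y_n(t)$. This event is asymptotically invariant under further shifts, and we deduce that it decouples from $Z_n$. This identifies $\E[M\mid Z]$.

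Under \eqref{eq:O} the chaos is noise stable in the sense of \cite{BKS}, so the survival event decouples from the chaos as well. We then compare $M$ with $\E[M\mid Z]$ using the concave function $x/(1+x)$ and the convex function $x^2/(1+x)$. This last device is Shamov's.

\subsection{Key lemmas and proof of Theorem \ref{thm:limit}}

We may pass to subsequences freely. Indeed, the law of $\bar M$ depends only on $g$ and $\kappa$, and if \eqref{eq:O} fails, there is a subsequence along all of whose subsequences it fails. The case $M=0$ is trivial, and we exclude it.

\begin{lem}\label{lem:reduce}
It suffices to prove the theorem when each $Y_n$ is bounded and has finitely many nonzero coordinates.
\end{lem}

We assume this for the rest of the section.

\begin{lem}\label{lem:weights}
There are functions $w_n:\T\to[0,1]$ such that the following holds, with $\nu_n:=w_n\mu$ and
\[
B_n^\eta:=\Big\{t:\ w_n(t)\ge\eta,\ \int K_n(t,s)^2\nu_n(ds)\le\eta^{-2}\Big\}.
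\]
\begin{itemize}
\item[(W1)] $\{M_{cY_n}[w_n]\}$ is uniformly integrable for each $c\in[0,1)$.
\item[(W2)] $\sup_n\iint|K_n|^p\,d\nu_n\,d\nu_n<\infty$ for each $p\in\NN$.
\item[(W3)] $\lim_{\eta\to0}\limsup_n\E\big[M_n[\T\setminus B_n^\eta];|M_n|\le A\big]=0$ for each $A$.
\end{itemize}
\end{lem}

Along a subsequence, $w_n\to w$ weakly in $L^2(\mu)$; put $\nu:=w\mu$. We may also assume that the measures $N_n^\eta:=\I_{B_n^\eta}M_n$, for $1/\eta\in\NN$, converge in law jointly with $M_n$. Call the limits $N^\eta\le M$, and write $\E N^\eta=g_\eta\mu$. By (W3) and Fatou's lemma,
\begin{equation}\label{eq:exhaust}
\E|M-N^\eta|\to0\qquad(\eta\to0).
\end{equation}
Since $g_\eta\le w/\eta$, it follows that $g\mu\ll\nu$. In particular $\nu\neq0$.

Cut convergence gives $\iint\phi(K_n)\,d\nu_n\,d\nu_n\to\iiint\phi\,d\kappa\,d\nu\,d\nu$ for $\phi\in C[-\infty,\infty]$. By (W2), therefore, $\iiint|x|^p\,d\kappa\,d\nu\,d\nu<\infty$ for all $p$. Define kernels $m_a$ and $C_k$, which lie in every $L^p(\nu\otimes\nu)$, by
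\begin{equation}\label{eq:cumulants}
m_a(t,s):=\int x^a\kappa(t,s;dx),\qquad\sum_{a\ge0}\frac{z^a}{a!}m_a=\exp\sum_{k\ge1}z^kC_k .
\end{equation}
The second identity is one of formal power series.

Let $\mathcal A$ be the linear span of the sequences of random variables
\begin{equation}\label{eq:class}
I_n=\int\omega_n(t_1,\dots,t_r)\,\Wick{\prod_{a=1}^r\ip{X,Y_n(t_a)}^{k_a}}\ \nu_n(dt_1)\cdots\nu_n(dt_r),
\end{equation}
where $r$ and $k_a\ge0$ are fixed and $\sup_n\|\omega_n\|_{L^p(\nu_n^{\otimes r})}<\infty$ for all $p$. By Wick's product formula and (W2), $\mathcal A$ is an algebra.

\begin{lem}\label{lem:gauss}
There is an at most countable family $\bar Y=(\bar Y^{kj})$ of functions with $\sum_j\bar Y^{kj}\otimes\bar Y^{kj}=C_k$ in $L^2(\nu\otimes\nu)$ for each $k$. There are also random vectors $Z_n=(Z_n^{kj}(X))$ such that, with $\bar Y_c:=(c^k\bar Y^{kj})$:
\begin{itemize}
\item[(Z1)] $Z_n$ converges in law and in moments to a standard Gaussian vector $Z$.
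\item[(Z2)] For $c\in[0,1]$, each coordinate of $Z_n(X+cY_n(t))-Z_n(X)-\bar Y_c(t)$ tends to $0$ in $\P\otimes\nu_n$-measure.
\item[(Z3)] For every polynomial $Q$ and every $\eps>0$ there is $(I_n)\in\mathcal A$ with $\limsup_n\|Q(Z_n)-I_n\|_2\le\eps$.
\end{itemize}
\end{lem}

We set $\bar Y=0$ on $\{w=0\}$. We pass to a subsequence along which $Z_n$, $M_n$ and all $N_n^\eta$ converge jointly. This defines the coupling of $M$ with $Z$.

Call a uniformly bounded sequence of functions $\psi_n(X)$ \emph{invariant} if
\[
\int\E\big|\psi_n(X+cY_n(s))-\psi_n(X)\big|\,\nu_n(ds)\to0\qquad\text{for each }c\in[0,1).
\]
When $\eta$ is fixed we write $B_n,N_n,N$ for $B_n^\eta,N_n^\eta,N^\eta$.

\begin{lem}\label{lem:survive}
Fix $\eta$. There are $A_n\to\infty$ such that $|N_n|\I\{|N_n|\le A_n\}$ is uniformly integrable and the following holds. Let
\[
S_n(X,t):=\I_{B_n}(t)\,\I\{|N_n|(X+Y_n(t))\le A_n\}.
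\]
Then for bounded $f$ the sequence $\int f(t)S_n(X,t)\mu(dt)$ is invariant, and its expectation tends to $\int fg_\eta\,d\mu$.
\end{lem}

Below, $G$ denotes a smooth function of finitely many variables that is bounded together with its gradient.

\begin{lem}\label{lem:decouple}
If $(\psi_n)$ is invariant, then $\Cov(\psi_n,G(Z_n))\to0$. Under \eqref{eq:O} we also have $\Cov(\psi_n,G(N_n[h]))\to0$ for every bounded $h\ge0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{Step 1: the conditional expectation.} Fix $\eta$ and $0\le f\le1$. By (F1), for bounded $F$,
\begin{equation}\label{eq:rootS}
\E\big[N_n[f]F(X);|N_n|\le A_n\big]=\EE\big[f(t)S_nF(X+Y_n(t))\big].
\end{equation}
Take $F=G(Z_n)$. The left-hand side tends to $\E[N[f]G(Z)]$ by uniform integrability. On the right, (Z2) and $\I_{B_n}\le w_n/\eta$ let us replace $F(X+Y_n(t))$ by $G(Z_n+\bar Y(t))$. Approximate the relevant coordinates of $\bar Y$ in measure by simple functions; the error is uniform in $n$. On each set of constancy apply Lemmas \ref{lem:survive} and \ref{lem:decouple}. This gives
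\begin{equation}\label{eq:limitroot}
\E\big[N[f]G(Z)\big]=\int f(t)g_\eta(t)\,\E G(Z+\bar Y(t))\,\mu(dt).
\end{equation}
By \eqref{eq:exhaust} the same identity holds with $M,g$ in place of $N,g_\eta$.

In particular, the law of $Z+\bar Y(t)$ under $\P\otimes g\mu$ is absolutely continuous with respect to that of $Z$. For square summable $\xi$, the series $\ip{\bar Y,\xi}=\ip{Z+\bar Y,\xi}-\ip{Z,\xi}$ therefore converges in measure on $\{g>0\}$, and depends continuously on $\xi$. So $\bar Y$ is a randomized shift on $\{g>0\}$. By (F1), $\bar M=\E[M\mid Z]$ and $\bar N:=\E[N\mid Z]$ are the GMCs over $(Z,\bar Y)$ with expectations $g\mu$ and $g_\eta\mu$.

\emph{Step 2: the kernel.} Take $\mu'\sim g\mu$ from (F2). The terms $\bar Y^{kj}\otimes\bar Y^{kj}$ have nonnegative scalar products in $L^2(\mu'\otimes\mu')$. Hence $K_{\bar Y}=\sum_kC_k$ in this space, and $\|C_k\|\le\|K_{\bar Y}\|$. It follows that for a.e.\ $(t,s)\in\{g>0\}^2$ the series $\sum z^kC_k$ converges for $|z|<1$. By \eqref{eq:cumulants} so does $\sum z^am_a/a!$. Its even part shows that $\int\cosh(zx)\,d\kappa<\infty$, and thus
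\[
\log\int e^{zx}\kappa(t,s;dx)=\sum_kz^kC_k(t,s),\qquad0\le z<1.
\]
Let $z\uparrow1$. The right-hand side tends to $K_{\bar Y}$ in $L^2(\mu'\otimes\mu')$, and the left-hand side tends to $\bar K$ pointwise. So $K_{\bar Y}=\bar K$.

\emph{Step 3: \eqref{eq:O} implies $M=\bar M$.} Let $G(x)=x/(1+x)$ and $\Phi(x)=xG(x)$ for $x\ge0$. By \eqref{eq:rootS} and (F3),
\begin{equation}\label{eq:Phi}
\E\Phi(N[f])=\lim_n\EE\Big[f(t)S_n\,G\big(N_n[fe^{K_n(t,\cdot)}]\big)\Big].
\end{equation}
By (F1), replacing $K_n$ by $K_n\wedge L$ changes the last expectation by at most
\[
\E\Big[\min\big(|N_n|,(M_n\otimes M_n)[K_n>L]\big);\,|N_n|\le A_n\Big].
\]
This vanishes as $n\to\infty$ and then $L\to\infty$, by \eqref{eq:O} and uniform integrability.

Put $W_L:=\int e^{x\wedge L}d\kappa$, $D_n:=e^{K_n\wedge L}-W_L$ and
\[
D_n^{(2)}(s,s'):=\int D_n(t,s)D_n(t,s')\mu(dt).
\]
Then $|D_n^{(2)}|\le e^{2L}$ and $\|D_n^{(2)}\|_{L^2}^2\le e^{3L}\|D_n\|_\square\to0$. Also
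\[
\int N_n[fD_n(t,\cdot)]^2\mu(dt)\le e^{2L}(M_n\otimes M_n)[K_n>L']+\iint_{\{K_n\le L'\}}|D_n^{(2)}|\,dM_n\,dM_n .
\]
The last term has expectation at most $e^{L'}\|D_n^{(2)}\|_{L^1}$ by (F3). By \eqref{eq:O}, the left-hand side therefore tends to $0$ in probability. So we may further replace $e^{K_n\wedge L}$ by $W_L$ in \eqref{eq:Phi}.

Approximate $W_L$ in $L^1(\mu\otimes\mu)$ by nonnegative step kernels, and use Lemmas \ref{lem:survive} and \ref{lem:decouple} as in Step 1. We obtain
\begin{align*}
\E\Phi(N[f])&=\lim_{L\to\infty}\int fg_\eta\,\E G\big(N[fW_L(t,\cdot)]\big)\,\mu(dt)\\
&\le\int fg_\eta\,\E G\big(\bar N[fe^{\bar K(t,\cdot)}]\big)\,\mu(dt)=\E\Phi(\bar N[f]).
\end{align*}
The inequality holds because $G$ is concave and increasing and $W_L\le e^{\bar K}$. The last equality is (F1) and (F3) for $\bar N$. Since $\Phi$ is strictly convex and $\bar N[f]=\E[N[f]\mid Z]$, we get $N[f]=\bar N[f]$. By \eqref{eq:exhaust}, $M=\bar M$.

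\emph{Step 4: the converse.} Suppose that $M$ and $\bar M$ have the same law. Strict convexity of $\Phi$ gives $M=\bar M$, so $|M|=\Psi(Z)$ for a measurable $\Psi$. Fix $A,\eta$ and $c\in[\frac12,1)$, and put
\[
\Sigma_{n,c}:=|M_n|(X+cY_n(t)),\qquad\mathcal E_n:=\{t\in B_n,\ g(t)>0,\ \Sigma_n\le A\}.
\]
We claim that for every $\eps>0$
\begin{multline}\label{eq:converse}
\limsup_n\PP\big(\mathcal E_n\cap\{|\Sigma_n-\Sigma_{n,c}|>2\eps\}\big)\\
\le\PP\big\{g(t)>0,\ |\Psi(Z+\bar Y(t))-\Psi(Z+\bar Y_c(t))|>\eps\big\}.
\end{multline}
To see this, approximate $\Psi$ in probability by a bounded Lipschitz function $\Psi'$ of finitely many coordinates. Then $|M_n|-\Psi'(Z_n)$ is small in probability for large $n$. On $\mathcal E_n$ it stays small after the shift by $Y_n(t)$, because the law of the shifted vector on $\{\Sigma_n\le A\}$ has density at most $A$. It stays small after the shift by $cY_n(t)$ by (W1). Now pass to the limit using (Z1) and (Z2). Finally return from $\Psi'$ to $\Psi$, using that $\bar Y$ and, by (F5), $\bar Y_c$ are randomized shifts on $\{g>0\}$. This proves \eqref{eq:converse}.

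The right-hand side of \eqref{eq:converse} tends to $0$ as $c\uparrow1$, by (F4) and (F5). If $e^{-(1-c)L}\le\frac12$, then $e^x-e^{cx}+1-c\ge\frac12e^x\I\{x>L\}$ for all real $x$. Hence
\[
\tfrac12R_{n,L}\le\Sigma_n-\Sigma_{n,c}+(1-c)|M_n|.
\]
So $R_{n,L}$ is small in probability on $\mathcal E_n$ as $n\to\infty$ and then $L\to\infty$. Lastly,
\[
\PP(\{\Sigma_n\le A\}\setminus\mathcal E_n)\le\E\big[M_n[\T\setminus B_n]+M_n[g=0];\,|M_n|\le A\big].
\]
This vanishes as $n\to\infty$ and then $\eta\to0$, by (W3) and because $M_n[g=0]\to0$ in probability. Lemma \ref{lem:rooted} gives \eqref{eq:O}.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:reduce} and \ref{lem:weights}}

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Fix a randomized shift $Y$, and let $Y':=P_kY\,\I\{\|P_kY\|\le r\}$, where $r\to\infty$ and then $k\to\infty$. By (F2), $K_{Y'}\to K_Y$ in measure. By (F5) and martingale convergence, $M_{Y'}[f]\to M_Y[f]$ in $L^1$ for bounded $f$. Consequently
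\[
M_{Y'}[e^{K_{Y'}(t,\cdot)\wedge L}]\to M_Y[e^{K_Y(t,\cdot)\wedge L}]\quad\text{in }L^1(\PP).
\]
As $r\to\infty$, $|M_{Y'}|(X+Y'(t))$ tends to $|M_{P_kY}|(X+Y(t))$. As $k\to\infty$, this tends in probability to $|M_Y|(X+Y(t))$, by absolute continuity.

Replace each $Y_n$ by such a $Y_n'$, so close that all these errors are at most $1/n$ for the integers $1\le L\le n$ and the first $n$ members of a dense sequence of bounded $f\in L^1(\mu)$. The limits $M$ and $\kappa$ are unchanged. By the second form of Lemma \ref{lem:rooted}, so is the validity of \eqref{eq:O}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
We use a uniform version of the proof of \cite[Theorem 19]{Sha}, with a minimal norm argument in place of the Maurey--Nikishin theorem. Let $J=J_n^j$ be the set of Lemma \ref{lem:amplify} with $A=j$ and $\delta=1/j$.

Fix $j,p\ge1$. For a unit vector $\lambda\in H^{\otimes2p}$, the variable $Q(X):=\Wick{\ip{\lambda,X^{\otimes2p}}}$ has second moment at most $(2p)!$. By Lemma \ref{lem:amplify}, for fixed $c\in[0,1)$ the variables $Q(X+cY_n(t))$ are bounded in probability on $\{t\in J\}$, uniformly in $n$ and $\lambda$. They are polynomials in $c$ with leading coefficient $\ip{\lambda,Y_n(t)^{\otimes2p}}$. Interpolating at $2p+1$ points, we find $b_{j,p}<\infty$ such that
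\begin{equation}\label{eq:quantile}
\mu\big\{t\in J:\ |\ip{\lambda,Y_n(t)^{\otimes2p}}|>b_{j,p}\big\}\le2^{-p}/j\qquad\text{for all }n,\lambda.
\end{equation}

The tensors $\int vY_n^{\otimes2p}d\mu$, where $0\le v\le\I_J$ and $\int(\I_J-v)\,d\mu\le2^{-p}/j$, form a compact convex set. Let $\tau$ be its element of least norm, attained at $v=v_n^{j,p}$. If $\tau\ne0$, every element of the set has scalar product at least $\|\tau\|$ with $\lambda=\tau/\|\tau\|$. By \eqref{eq:quantile} some element has scalar product at most $b_{j,p}$. Thus
\[
\iint K_n(t,s)^{2p}\,v_n^{j,p}(t)v_n^{j,p}(s)\,\mu(dt)\mu(ds)=\|\tau\|^2\le b_{j,p}^2 .
\]
The function $v_n^j:=\inf_pv_n^{j,p}$ satisfies all these bounds, and $\int(\I_J-v_n^j)\,d\mu\le1/j$.

Choose $a_j>0$ with $\sum a_j\le1$ and $\sum_ja_jb_{j,p}<\infty$ for every $p$, and put $w_n:=\sum_ja_jv_n^j$. Then (W1) follows from Lemma \ref{lem:amplify}, and (W2) from the triangle inequality in $H^{\otimes2p}$. For $j\ge A$ and $\eta\le a_j/2$, the set $\{w_n<\eta\}$ lies in $\{v_n^j<\frac12\}$, so it contributes at most $3/j$ to the expectation in (W3). The rest of $\T\setminus B_n^\eta$ has $\mu$-measure at most $\eta\iint K_n^2\,d\nu_n\,d\nu_n$. This proves (W3).
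\end{proof}

\subsection{The limiting Gaussian: proof of Lemma \ref{lem:gauss}}

\emph{Step 1: counting.} For finitely many variables $t_\alpha$, bounded functions $f_\alpha$ and integers $a_{\alpha\beta}\ge0$,
\begin{multline}\label{eq:count}
\int\prod_{\alpha<\beta}K_n(t_\alpha,t_\beta)^{a_{\alpha\beta}}\prod_\alpha f_\alpha(t_\alpha)\nu_n(dt_\alpha)\\
\longrightarrow\int\prod_{\alpha<\beta}m_{a_{\alpha\beta}}(t_\alpha,t_\beta)\prod_\alpha f_\alpha(t_\alpha)\nu(dt_\alpha).
\end{multline}
This is the counting lemma of graph limit theory. By (W2) and H\"older's inequality we may truncate each power to a function $\phi\in C[-\infty,\infty]$. Replace $\phi(K_n)$ by $\int\phi\,d\kappa$ one pair at a time. Freezing the other variables bounds each error by a constant times a cut norm. Finally, tensor powers of $w_n$ converge weakly to those of $w$.

\emph{Step 2: the polynomials.} For a polynomial $Q$ of degree at most $k$ with $Q(0)=0$, the linear coefficient is
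\[
\mathcal L_kQ:=\sum_{p=1}^k\frac{(-1)^{p-1}}p\binom kpQ(p),
\]
because the $k$-th difference of $Q(p)/p$ vanishes. Let $\mathcal P_l$ be increasing finite partitions that generate the $\sigma$-algebra of $\T$. For $t$ in a cell of $\mathcal P_l$ of positive $\nu$-measure, and $n$ large, let $t^1,t^2,\dots$ be independent samples of $\nu_n$ conditioned on this cell. Write $\operatorname{Av}$ for the average over them. For bounded $f$ define
\[
Z^k_{n,l}(f):=\mathcal L_k\Big(p\mapsto\frac1{k!}\int f(t)\operatorname{Av}\Wick{\ip{X,Y_n(t^1)+\dots+Y_n(t^p)}^k}\ \nu(dt)\Big).
\]
For fixed $l$ this sequence lies in $\mathcal A$ and in the $k$-th chaos.

\emph{Step 3: their moments.} For bounded $f_0,\dots,f_r$, we compute the limit of
\begin{equation}\label{eq:moment}
\int f_0(t_0)\,\E\prod_{i=1}^rZ^{k_i}_{n,l_i}(f_i)\big(X+c_iY_n(t_0)\big)\ \nu_n(dt_0)
\end{equation}
as $n\to\infty$ and then all $l_i\to\infty$. Recall that $\Wick{\ip{X,y}^k}/k!$ is the coefficient of $z^k$ in $e^{z\ip{X,y}-z^2\|y\|^2/2}$. So, before the $\mathcal L_{k_i}$ are applied and the points are integrated out, the expectation is the coefficient of $\prod z_i^{k_i}$ in
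\[
\exp\Big[\sum_ic_iz_i\sum_{a\le p_i}K_n(t_0,t_i^a)+\sum_{i<j}z_iz_j\sum_{a\le p_i,\,b\le p_j}K_n(t_i^a,t_j^b)\Big].
\]
By \eqref{eq:count}, letting $n\to\infty$ replaces $\nu_n$ by $\nu$, and each factor $e^{zK_n}$ by the formal series $\sum z^am_a/a!$.

Normalize $\nu$ for a moment. The pair $(t_i^a,t_j^b)$ then has law $\nu\otimes\nu$ and lies in the same product cell as $(t_i,t_j)$. Approximation by step kernels shows that the difference between the values of any of the kernels $m_0,m_1,\dots$ at these two pairs tends to $0$ in every $L^p$ as $l_i,l_j\to\infty$. The same holds for $(t_0,t_i^a)$ and $(t_0,t_i)$. By H\"older's inequality and \eqref{eq:cumulants}, the series becomes
\[
\exp\Big[\sum_ip_i\sum_k(c_iz_i)^kC_k(t_0,t_i)+\sum_{i<j}p_ip_j\sum_k(z_iz_j)^kC_k(t_i,t_j)\Big].
\]
Its coefficient of $\prod z_i^{k_i}$ is a polynomial of degree at most $k_i$ in $p_i$ that vanishes at $p_i=0$. The operators $\mathcal L_{k_i}$ extract the coefficient of $p_1\cdots p_r$. Viewing $C_k$ as an operator on $L^2(\nu)$, we conclude that the limit of \eqref{eq:moment} is
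\begin{equation}\label{eq:wick}
\int f_0(t)\sum_\pi\prod_{\{i,j\}\in\pi}\delta_{k_ik_j}\ip{f_i,C_{k_i}f_j}\prod_{i\text{ unmatched}}c_i^{k_i}(C_{k_i}f_i)(t)\ \nu(dt),
\end{equation}
where $\pi$ runs over the partial matchings of $\{1,\dots,r\}$. This is Wick's formula for shifted Gaussian variables.

\emph{Step 4: conclusion.} The case $r=2$, $c_i=0$ shows that $C_k\ge0$. By the Gram--Schmidt process, choose bounded functions $f_{kj}$ such that the $C_k^{1/2}f_{kj}$ form an orthonormal basis of the closed range of $C_k^{1/2}$. Put $\bar Y^{kj}:=C_kf_{kj}$. The partial sums of $\sum_j\bar Y^{kj}\otimes\bar Y^{kj}$ increase to the Hilbert--Schmidt operator $C_k$, so they converge to it in $L^2(\nu\otimes\nu)$.

Enumerate the countably many expressions \eqref{eq:moment} in which the $c_i$ are rational, $f_1,\dots,f_r$ are among the $f_{kj}$, and $f_0$ belongs to a countable family of bounded functions that contains $1$ and is dense in $L^2(\mu)$. Choose $l(n)\to\infty$ so slowly that the first $l(n)$ of them, with all $l_i\le l(n)$, are within $1/l(n)$ of their limits in $n$. Set $Z_n^{kj}:=Z^k_{n,l(n)}(f_{kj})$.

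For these variables \eqref{eq:moment} tends to \eqref{eq:wick}. This extends to all $c_i$ because the expressions are polynomials of bounded degree in them, and to all bounded $f_0$ by the Cauchy--Schwarz inequality. Taking $c_i=0$ gives (Z1). For (Z2), expand the square of the coordinate in question and integrate it over $\{w>0,|\bar Y^{kj}|\le b\}$. By \eqref{eq:wick} the result tends to $0$, and the complement has small $\nu_n$-measure for large $b$ and $n$. Finally, \eqref{eq:wick} gives
\[
\lim_{l\to\infty}\limsup_{n\to\infty}\|Z_n^{kj}-Z^k_{n,l}(f_{kj})\|_2=0.
\]
The same holds in every $L^p$, and (Z3) follows because $\mathcal A$ is an algebra. \qed

\subsection{Survival: proof of Lemma \ref{lem:survive}}

Choose $A_n\to\infty$ so slowly that $\E[|N_n|;|N_n|\le A_n^2]\to\E|N|$. The variables $|N_n|\I\{|N_n|\le A_n^2\}$ converge in law to $|N|$ and their means converge, so they are uniformly integrable. The assertion on expectations is \eqref{eq:rootS} with $F=1$. It remains to show that the set where $S_n(X+cY_n(s),t)\ne S_n(X,t)$ has vanishing $\PP\otimes\nu_n$-measure.

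The part of this set where $S_n(X,t)=1$ has measure
\[
\E\Big[|N_n|\,\nu_n\{s:|N_n|(X+cY_n(s))>A_n\};\,|N_n|\le A_n\Big].
\]
The factor $\nu_n\{\cdots\}$ tends to $0$ in probability by (W1). Uniform integrability shows that the expectation tends to $0$.

For the part where $S_n(X,t)=0$, let $x:=X+Y_n(t)$ with $t\in B_n$. The event $A_n<|N_n|(x)\le A_n^2$ has measure $\E[|N_n|;A_n<|N_n|\le A_n^2]\to0$. So assume $|N_n|(x)>A_n^2$, and let $\theta:=N_n(x)/|N_n|(x)$, a probability measure on $B_n$. By Jensen's inequality,
\[
|N_n|(x+cY_n(s))\ge A_n^2\exp\big(c\,\theta[K_n(s,\cdot)]\big).
\]
If this is at most $A_n$, then $|\theta[K_n(s,\cdot)]|\ge\log A_n$. By the definition of $B_n$, $\int\theta[K_n(s,\cdot)]^2\nu_n(ds)\le\eta^{-2}$. So these $s$ have $\nu_n$-measure at most $(\eta\log A_n)^{-2}\to0$. \qed

\subsection{Noise stability and proof of Lemma \ref{lem:decouple}}

\begin{lem}\label{lem:stable}
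Assume \eqref{eq:O}. If $0\le f_n\le1$ and $G$ is bounded and Lipschitz, then
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\sum_{j>k}\big\|\Pi_jG(M_n[f_n])\big\|_2^2=0.
\]
\end{lem}

\begin{proof}
Let $V:=M_n(X^\rho)[f_n]$ and $U:=\E[V\mid X]=M_{\rho Y_n}[f_n]$. Put
\[
F:=\I\{U\le A'\}\min\big((V-U)_+,1\big),\qquad\mathcal E:=\{|M_n|(X^\rho)\le A\}.
\]
Apply (F1) to both terms of $\E[VF;\mathcal E]-\E[UF]$. In the first, $(X,X^\rho)$ is shifted by $(\rho Y_n(t),Y_n(t))$. In the second it is shifted by $(\rho Y_n(t),\rho^2Y_n(t))$. The shifted value of $U$ is the same in both, and $F$ is increasing and $1$-Lipschitz in $V$. Hence
\begin{align*}
\E[VF;\mathcal E]-\E[UF]&\le\EE\Big[1\wedge M_n\big[(e^{K_n(t,\cdot)}-e^{\rho^2K_n(t,\cdot)})_+\big];\,\Sigma_n\le A\Big]\\
&\le\EE\big[1\wedge R_{n,L};\,\Sigma_n\le A\big]+(1-\rho^2)LA .
\end{align*}
The left-hand side is at least
\[
\E[(V-U)F;\mathcal E]-\frac{A'}A\ \ge\ \P\{V>U+1\}-\frac1{A'}-\frac{1+A'}A .
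\]
Let $n\to\infty$, $\rho\uparrow1$, $L\to\infty$, $A\to\infty$ and $A'\to\infty$, in this order. By Lemma \ref{lem:rooted},
\begin{equation}\label{eq:onesided}
\lim_{\rho\uparrow1}\limsup_n\P\{V>U+1\}=0.
\end{equation}

Given $X$, the variable $V\ge0$ is a convex function of $X'$. Let $F_X$ be its conditional distribution function. For $\delta\in(0,1)$ let $a=a(X)$ be the smallest number with $F_X(a)\ge\delta$. By Theorem \ref{thm:ehrhard},
\[
\mathcal N^{-1}\big(F_X(a+\delta(U+1))\big)\ge(1-\delta)\mathcal N^{-1}(\delta)+\delta\,\mathcal N^{-1}\big(F_X(U+1)\big).
\]
By \eqref{eq:onesided} the right-hand side exceeds $\mathcal N^{-1}(1-\delta)$ with probability tending to one. On this event $\P\{|V-a|>\delta(U+1)\mid X\}\le2\delta$. Since $\E U\le1$ and $\delta$ is arbitrary,
\[
\sum_j(1-\rho^{2j})\big\|\Pi_jG(M_n[f_n])\big\|_2^2=\E\Var[G(V)\mid X]\to0
\]
as $n\to\infty$ and then $\rho\uparrow1$. The lemma follows.
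\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
Fix $k\ge1$ and write $q_n:=\Pi_k\psi_n=\Wick{\ip{\lambda_n,X^{\otimes k}}}$, with $\lambda_n$ symmetric and bounded in norm. Let $\partial_y$ be the derivative in the direction $y$. We claim that
\begin{equation}\label{eq:derivatives}
\partial^j_{Y_n(s)}q_n\to0\quad\text{in }L^2(\P\otimes\nu_n),\qquad1\le j\le k.
\end{equation}

The sequence $T_\rho\psi_n$ is invariant for $\rho\in[0,1)$, because shifting $X$ by $cY_n(s)$ shifts $X^\rho$ by $\rho cY_n(s)$. Taking finite differences at $\rho=0$ shows that $\Pi_k$ is a limit, in operator norm, of linear combinations of the $T_\rho$. By (W1), an error that is small in $L^2(\P)$ stays small in measure after the shift. Hence $q_n(X+cY_n(s))-q_n(X)\to0$ in measure for each $c\in[0,1)$. This is a polynomial in $c$ of degree at most $k$, so \eqref{eq:derivatives} holds in measure.

It now suffices to bound the fourth moments. View $\lambda_n$ as a Hilbert--Schmidt operator $\Lambda_j:H^{\otimes j}\to H^{\otimes(k-j)}$, and $\Gamma:=\Lambda_j^*\Lambda_j$ as an element of $H^{\otimes2j}$ of norm at most $\|\lambda_n\|^2$. The $L^2(\P)$ and $L^4(\P)$ norms of $\partial_y^jq_n$ are both comparable to $\|\Lambda_jy^{\otimes j}\|$, and
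\[
\int\|\Lambda_jY_n^{\otimes j}\|^4d\nu_n=\Big\langle\Gamma\otimes\Gamma,\int Y_n^{\otimes4j}d\nu_n\Big\rangle\le\|\lambda_n\|^4\Big(\iint K_n^{4j}\,d\nu_n\,d\nu_n\Big)^{1/2}.
\]
This is bounded by (W2), which proves \eqref{eq:derivatives}.

Let $I_n$ be as in \eqref{eq:class}, with $\sum k_a=k$ and, say, $k_1\ge1$. Then
\[
\Cov(\psi_n,I_n)=k!\int\omega_n\,\Big\langle\lambda_n,\bigotimes_aY_n(t_a)^{\otimes k_a}\Big\rangle\,d\nu_n^{\otimes r}.
\]
The operators $\tau\mapsto\ip{\tau,Y_n^{\otimes j}}$ from $H^{\otimes j}$ to $L^2(\nu_n)$ have squared norm at most $\|K_n^j\|_{L^2(\nu_n\otimes\nu_n)}$. Use the Cauchy--Schwarz inequality, and then this bound in the variables $t_2,\dots,t_r$. By \eqref{eq:derivatives},
\[
\Cov(\psi_n,I_n)^2\le\mathrm{const}\cdot\int\|\Lambda_{k_1}Y_n^{\otimes k_1}\|^2d\nu_n\to0.
\]
So the covariance of $\psi_n$ with any sequence in $\mathcal A$ vanishes. By (Z3) this extends to polynomials in $Z_n$. By (Z1) and the density of polynomials in Gaussian $L^2$, it extends to $G(Z_n)$.

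For the second assertion, Gaussian integration by parts and (F1) give
\begin{align*}
k\,\big|\E[q_nG(N_n[h])]\big|&=\Big|\E\Big[G'(N_n[h])\int h(s)\,\partial_{Y_n(s)}q_n\,N_n(ds)\Big]\Big|\\
&\le\mathrm{const}\cdot\int\E\big|(\partial_{Y_n(s)}q_n)(X+Y_n(s))\big|\,\nu_n(ds).
\end{align*}
This tends to $0$ by Taylor's formula and \eqref{eq:derivatives}. Thus each fixed chaos makes a vanishing contribution to $\Cov(\psi_n,G(N_n[h]))$. The total contribution of the chaoses of high degree is small by Lemma \ref{lem:stable}.
\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

\begin{proof}[Proof of (ii)]
We make $X$ part of the chaos by enlarging the space; a similar device appears in \cite{CFG}. Let $\T^+:=\T\sqcup\NN$ carry the measure $\frac12\mu+\sum_{i\ge1}2^{-i-1}\delta_i$. Extend the fields by $Y_n(i)=Y(i)=e_i$, the $i$-th basis vector. The extended chaos $M_n^+$ gives mass $2^{-i-1}e^{\ip{X,e_i}-1/2}$ to the point $i$, so it encodes the pair $(X,M_n)$.

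By (S) and (K) the extended kernels converge in measure to the kernel of the extended $Y$. Also, \eqref{eq:O} holds for $M_n^+$ iff it holds for $M_n$. Indeed, for fixed $i$ the mass $M_n[\ip{Y_n,e_i}>L]$ is small in mean for large $L$, uniformly in $n$, and the atoms with large $i$ have small total mass.

Assume \eqref{eq:O}. By Theorem \ref{thm:limit}, every subsequential limit of $M_n^+$ has the law of $gM_Y^+$, where $g=1$ on $\NN$. Along such a subsequence $(X,M_n)\to(X,gM_Y(X))$ in law. Joint convergence with $X$ to a function of $X$ implies convergence in probability, as one sees by approximating this function by continuous ones.

Conversely, let $M_n\to M$ in probability along a subsequence. For $\xi\in H$ and bounded $f\ge0$,
\[
M_n(X+\xi)[f]\ge M_n\big[fe^{\ip{Y_n,\xi}\wedge L}\big]\to M\big[fe^{\ip{Y,\xi}\wedge L}\big].
\]
By the Cameron--Martin theorem the left-hand side tends to $M(X+\xi)[f]$ in probability. So $M(X+\xi)\ge e^{\ip{Y,\xi}}M(X)$, and using $-\xi$ gives equality. Thus $M$ is a GMC with some expectation $g\mu\le\mu$, and $M=gM_Y$ by uniqueness. Theorem \ref{thm:limit} gives \eqref{eq:O} along this subsequence. If every subsequence contains such a subsequence, then \eqref{eq:O} holds for the whole sequence.
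\end{proof}

\begin{proof}[Proof of (i)]
If the four conditions hold, (U) forces $g=1$ in (ii) and upgrades the convergence to $L^1$. The extension from bounded $f$ to $f\in L^1(\mu)$ is by density.

Conversely, assume the convergence in $L^1$. Then (U) is immediate. For $f=e^{-i\ip{Y,\xi}}$, (F1) gives
\[
\int e^{i\ip{Y_n-Y,\xi}}d\mu=e^{\|\xi\|^2/2}\,\E\big[M_n[f]e^{i\ip{X,\xi}}\big]\to1 .
\]
As this holds for all multiples of $\xi$, (S) follows.

To prove (K), let $Y_{n,k}:=(1-P_k)Y_n$, with kernel $K_{n,k}$. By (F3),
\begin{multline*}
2\int\big(\cosh K_{n,k}(t,s)-1\big)M_n(ds)\\
=|M_n|(X+Y_{n,k}(t))+|M_n|(X-Y_{n,k}(t))-2|M_n|(X).
\end{multline*}
As $n\to\infty$ and then $k\to\infty$, the variable $|M_n|$ is close in $L^1$ to $\E[|M_Y|\mid P_kX]$, which these shifts leave unchanged. The densities $|M_{\pm Y_{n,k}}|$ are uniformly integrable by (F5). So the right-hand side tends to $0$ in $\PP$-probability. By (U),
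\[
\iint1\wedge(\cosh K_{n,k}-1)\,d\mu\,d\mu=\EE\int1\wedge\big(\cosh K_{n,k}(t,s)-1\big)M_n(ds)\to0
\]
in the same iterated limit. Now $K_n=K_{P_kY_n}+K_{n,k}$. The first term tends to $K_{P_kY}$ by (S), and $K_{P_kY}\to K_Y$ by (F2). This proves (K), and \eqref{eq:O} follows from (ii).
\end{proof}

\appendix

\section{Appendix: two Gaussian inequalities}

The first is Borell's reverse hypercontractive inequality \cite{Bor}, applied to indicators; see \cite{MORSS} for this use of it.

\begin{thm}[Borell]\label{thm:borell}
For $c\in[0,1)$ and Borel sets $\mathcal E_1,\mathcal E_2\subset\RR^\NN$,
\[
\P\{X\in\mathcal E_1,\ X^c\in\mathcal E_2\}\ge\big(\P\{X\in\mathcal E_1\}\P\{X\in\mathcal E_2\}\big)^{1/(1-c)}.
\]
\end{thm}

The second is Ehrhard's inequality \cite{Ehr}, applied to sublevel sets. We write $\mathcal N$ for the standard normal distribution function.

\begin{thm}[Ehrhard]\label{thm:ehrhard}
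Let $V$ be a convex function of a finite-dimensional standard Gaussian vector. Then $x\mapsto\mathcal N^{-1}(\P\{V\le x\})$ is concave, with values in $(-\infty,\infty]$, on the set where $\P\{V\le x\}>0$.
\end{thm}

\end{document}
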